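\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Cl}{\mathcal C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathcal R}
\newcommand{\Zn}{\mathcal Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\spV}{\mathfrak{sp}}
\newcommand{\CM}{\mathrm{CM}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

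\title[Spin double affine Hecke algebras and the BKP hierarchy]{Spin Double Affine Hecke Algebras:\\ Simple Modules and the BKP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the center and all simple modules of the rational double affine Hecke--Clifford algebra of the symmetric group. The center is the coordinate ring of a Pfaffian counterpart of the Calogero--Moser space, and the algebra is Morita equivalent to the Clifford algebra of a quadratic bundle on this variety. Central characters give a bijection between the simple modules and the rational solutions of the BKP hierarchy. The cohomology ring of the variety is the graded even center of the spin symmetric group algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Three theorems describe the rational Cherednik algebra of $S_n$ at $t=0$. Etingof and Ginzburg \cite{EG} proved that it is Morita equivalent to its center, which is the coordinate ring of the Calogero--Moser space $\CM_n$. Wilson \cite{Wil} identified the points of $\CM_n$ with the rational solutions of the KP hierarchy (see also \cite{Shi}). Finally, $\CM_n$ has the same cohomology ring as the Hilbert scheme of $n$ points in the plane, namely the graded center of $\C S_n$ \cite{EG,LS,Vas}.

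For the spin symmetric group, Wang \cite{W1} constructed a rational double affine Hecke--Clifford algebra (DaHCa) $\HH$, together with a Morita super-equivalent spin double affine Hecke algebra $\HH^-$. Khongsap and Wang extended the construction to the classical Weyl groups and to algebras of odd type \cite{KW2,KW4}. These papers give PBW bases and Dunkl operators, and show that the algebras are finite over their centers. Wang pointed to \cite{EG,Gor} as a model for the representation theory, but did not determine the center or the simple modules. In \cite{W0} he had also asked for a counterpart of the Hilbert scheme in the spin setting.

The arguments of \cite{EG} do not transfer directly. The algebra $\HH$ has no parameter $t$, its spherical subalgebra is not commutative, and its simple modules turn out to have varying dimensions.

\subsection{}
We prove spin versions of all three theorems. Let $(V,\omega)$ be a symplectic space of dimension $2n$. Let $\M_n$ be the variety of $Sp(V)$-orbits of triples $(X,Y,v)$, where $X$ is skew-adjoint, $Y$ is self-adjoint, $v\in V$, and
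\[
[X,Y]+1=XE+EX,\qquad E=v\,\omega(v,\cdot).
\]
This variety is smooth of dimension $2n$. It carries a vector bundle $\V$ with fiber $V$ and quadratic form $\omega(w,Xw)$. Writing $\Zn$ for the even center, $e$ for the symmetrizer of $S_n$, and $\Cl(\V)$ for the Clifford algebra, we show that
\begin{gather*}
\Zn(\HH)\cong\C[\M_n],\qquad e\HH e\cong\Cl(\V),\qquad \HH e\HH=\HH,\\
H^*(\M_n,\C)\cong\gr\Zn(\C S_n^-).
\end{gather*}
Thus each point of $\M_n$ supports exactly one simple supermodule, up to parity. Its dimension is $2^{\,n-\lfloor \ell/2\rfloor}\,n!$, where $\ell=\dim\ker X$, and its block depends only on $n$ and $\ell$. The last isomorphism answers the question of \cite{W0} for the affine plane, at the level of cohomology rings.

The classification can also be stated without matrices. In terms of the generators $x_i$, $y_i$ of $\HH$, the product
\[
\prod_{i=1}^n\big(y_i+t_1+3t_3x_i^2+5t_5x_i^4+\cdots\big)
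\]
is central. Taking its eigenvalue is a bijection from the simple supermodules onto the BKP tau functions which are monic polynomials of degree $n$ in $t_1$.

\subsection{}
Section~\ref{sec:M} treats the variety $\M_n$. Its key result is a transversality statement, Lemma~\ref{lem:trans}. It yields both the smoothness of $\M_n$ and the Morita equivalence, which is proved in Section~\ref{sec:H} along with the classification of simple modules.

The BKP hierarchy is the subject of Section~\ref{sec:BKP}. Tau functions which are polynomial in all the times are described in \cite{KL}. Rudneva and Zabrodin \cite{RZ} found a Lax matrix for the motion of distinct poles, and Zabrodin \cite{Zab} derived this motion from Calogero--Moser particles joined in pairs. The variety $\M_n$ completes the rational case of this picture by allowing all collisions. As in \cite{Wil}, our proof uses Schubert cells.

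The cohomology ring is computed in Section~\ref{sec:coh}, and three computational lemmas are proved in Appendix~\ref{sec:app}. Only type $A$ is treated; we make no claim about the other algebras of \cite{KW2,KW4}.

\section{The Pfaffian Calogero--Moser space}\label{sec:M}

\subsection{The definition of $\M_n$}
Let $(V,\omega)$ be a complex symplectic space of dimension $2n$. We write $T^*$ for the adjoint of $T\in\End V$, and $v^*=\omega(v,\cdot)$ for $v\in V$, so that $(Tv)^*=v^*T^*$. The decomposition $\End V=\spV\oplus\p$ into skew-adjoint and self-adjoint operators is orthogonal for the trace form. For $T\in\p$ we have
\begin{equation}\label{alt}
v^*Tv=0,\qquad \det T=\Pf(T)^2,
\end{equation}
where the Pfaffian is normalized by $\Pf(1)=1$.

\begin{Definition}
Let $\widetilde\M_n$ be the scheme of triples $(X,Y,v)\in\spV\times\p\times V$ satisfying
\begin{equation}\label{main}
[X,Y]+1=XE+EX,\qquad\text{where } E=vv^*\in\spV.
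\end{equation}
The \emph{Pfaffian Calogero--Moser space} $\M_n$ is its affine quotient by $Sp(V)$. The \emph{corank} of a triple is $\dim\ker X$.
\end{Definition}

Put $Y_\pm=Y\pm E$, so that $Y_-^*=Y_+$. Then \eqref{main} is equivalent to each of
\begin{equation}\label{forms}
Y_+X-XY_-=1,\qquad [X,Y_-]+1=2EX.
\end{equation}
On the quotient of $V$ by an $(X,Y)$-stable subspace containing $v$ we have $[X,Y_-]=-1$, and taking the trace shows that this quotient is zero. So $v$ generates $V$ under $X$ and $Y$. In particular $Sp(V)$ acts freely, and the points of $\M_n$ are the orbits.

\begin{Example}\label{ex:fixed}
Let $\lambda$ be a strict partition of $n$. Take for $V$ the orthogonal sum of the irreducible $\mathfrak{sl}_2$-modules $V_i$ of dimension $2\lambda_i$, and for $X$ the raising operator. Choose $v_i\in V_i$ of weight $-1$ with $\omega(v_i,Xv_i)=\lambda_i$, and put $v=\sum v_i$. The element $XE+EX-1$ of $\p$ has weight $0$ and is orthogonal to the projections onto the $V_i$. These projections span the $\mathfrak{sl}_2$-invariants, because $\lambda$ is strict. Hence $XE+EX-1=[X,Y]$ for some $Y\in\p$ of weight $-2$.

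We obtain a point of $\M_n$ with $X$ and $Y$ nilpotent, whose corank is the length of $\lambda$. The Jordan type of $X$ distinguishes these points.
\end{Example}

\subsection{The quadratic bundle}
Define $\mu\colon\spV\times\p\times V\to\p$ by $\mu=[X,Y]+1-XE-EX$.

\begin{Lemma}\label{lem:trans}
At every point of $\widetilde\M_n$, the linear map
\[
(\delta X,\delta Y,\delta v)\longmapsto\big(d\mu,\ \omega(\cdot,\delta X\,\cdot)|_{\ker X}\big)\in\p\oplus S^2(\ker X)^*
\]
is surjective.
\end{Lemma}

\begin{proof}
A functional vanishing on the image is given by some $T\in\p$ and some $\Theta$ in the span of the $kk^*$, $k\in\ker X$, such that $\tr(T\,d\mu)=\tr(\Theta\,\delta X)$. Varying $Y$ gives $[T,X]=0$. Then $TX\in\spV$ and $\tr T(XE+EX)=2v^*TXv$, so varying $v$ gives $TXv=0$. Varying $X$ gives
\begin{equation}\label{mult}
Y_-T-TY_+=\Theta.
\end{equation}

By \eqref{forms}, the operator $\Lambda=XY_-+\frac12=Y_+X-\frac12$ is skew-adjoint, and $[\Lambda,X]=X-2XEX$. Multiply \eqref{mult} on the left by $X$. Since $X\Theta=0$ and $TXE=0$, we get $[\Lambda,T]=0$. So the image $I$ of $T$ is stable under $\Lambda$ and $X$, and $[\Lambda,X]=X$ on $I$.

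Suppose $I\ne0$, and choose an eigenvector of $\Lambda$ in $I$ whose eigenvalue has maximal real part. It is killed by $X$, so its eigenvalue is $-\frac12$. Hence $\tr(\Lambda|_I)$ has negative real part. But $\Lambda$ is skew-adjoint for the nondegenerate form $(Ta,Tb)\mapsto\omega(a,Tb)$ on $I$, so this trace is zero. Therefore $T=0$, and then $\Theta=0$.
\end{proof}

It follows that $\widetilde\M_n$ is smooth of dimension $\dim\spV+2n$. By Luna's slice theorem, $\widetilde\M_n\to\M_n$ is a principal bundle, and $\M_n$ is smooth of pure dimension $2n$. Let $\V$ be the $\C[\M_n]$-module of sections of the vector bundle associated to $V$. It carries the form $\omega$, the operators $X$ and $Y$, the element $v$, and the symmetric form
\[
(w,w')=\omega(w,Xw').
\]

\begin{Corollary}\label{cor:generic}
Over the completed local ring at a point of corank $\ell$, the module $\V$ is the orthogonal sum of a module with an orthonormal basis and a module of rank $\ell$ with Gram matrix $(q_{ij})$. The entries $q_{ij}$, $i\le j$, form part of a regular system of parameters.
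\end{Corollary}

\begin{proof}
Split off a unimodular summand of rank $2n-\ell$. A basis of its orthogonal complement reduces to a basis $k_1,\dots,k_\ell$ of $\ker X$. The pull-back of $dq_{ij}$ to $\widetilde\M_n$ is $\omega(k_i,\delta X\,k_j)$, and these forms are independent by Lemma~\ref{lem:trans}.
\end{proof}

\subsection{Coordinates on $\M_n$}
For $a,b\ge0$, set $m_{ab}=v^*X^{a+1}Y^bv=(v,X^aY^bv)$.

\begin{Lemma}\label{lem:gen}
The $m_{ab}$ generate the algebra $\C[\M_n]$, and the $X^aY^bv$ generate the module $\V$.
\end{Lemma}

\begin{proof}
By \cite{Pro}, $\C[\M_n]$ is generated by the functions $\tr W$ and $v^*Wv$, where $W$ runs over the words in $X$ and $Y$. Let $B$ be the subalgebra generated by the $m_{ab}$. The $B$-span of the $X^aY^bv$ is stable under $X$ and $E$. It is stable under $Y$ by \eqref{main} and induction on $a$. So it contains every $Wv$. Hence it spans every fiber of $\V$, and $v^*Wv\in B$.

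By \eqref{main}, exchanging two adjacent letters changes $\tr W$ by a shorter trace and an element of $B$. Finally, $\tr(X^a[X,Y^{b+1}])=0$ shows that $(b+1)\tr(X^aY^b)\in B$.
\end{proof}

For a monic polynomial $P$ of degree $n$, let $\M_P\subset\M_n$ be the reduced subvariety on which $\Pf(x+Y)=P(x)$. The proofs of Lemmas~\ref{lem:fact} and \ref{lem:lax} are in the Appendix.

\begin{Lemma}\label{lem:fact}
If $P=\prod_b(x-b)^{n_b}$, then $\M_P\cong\prod_b\M_{x^{n_b}}$.
\end{Lemma}

Let $\M_n^\circ\subset\M_n$ be the open set where $\Pf(x+Y)$ has simple roots. Put
\[
\Delta=\prod_{i<j}(y_i-y_j)^2,\qquad \R=\C[y_1,\dots,y_n,p_1,\dots,p_n,\Delta^{-1}].
\]
Define $n\times n$ matrices $A=(a_{ij})$ and $Q$ over $\R$ by
\[
a_{ii}=0,\qquad a_{ij}=\frac1{y_j-y_i},\qquad Q_{ii}=p_i,\qquad Q_{ij}=-2a_{ij}^2\qquad(i\ne j).
\]
Let $V_\R$ be the free $\R$-module with symplectic basis $c_1,\dots,c_n,f_1,\dots,f_n$, where $\omega(c_i,f_j)=\delta_{ij}$. With $y=\operatorname{diag}(y_i)$, set
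\begin{equation}\label{lax}
X=\begin{pmatrix}A&A^2-Q\\1&A\end{pmatrix},\qquad
Y=\begin{pmatrix}y&0\\0&y\end{pmatrix},\qquad v=\sum_ic_i.
\end{equation}

\begin{Lemma}\label{lem:lax}
The triple \eqref{lax} satisfies \eqref{main}, and it induces an isomorphism $(\Spec\R)/S_n\to\M_n^\circ$.
\end{Lemma}

\begin{Proposition}\label{prop:irr}
The variety $\M_n$ is irreducible.
\end{Proposition}

\begin{proof}
Recall that $\CM_{2n}$ consists of the conjugacy classes of pairs of operators on $V$ whose commutator plus $1$ has rank one. The two characteristic polynomials define a finite morphism on $\CM_{2n}$ \cite{EG}. By \eqref{forms}, the pair $(X,Y_-)$ defines a morphism $\M_n\to\CM_{2n}$. By \eqref{alt} we have $Y_-^bv=Y^bv$, and so
\[
2m_{ab}=\tr\big(([X,Y_-]+1)X^aY_-^b\big).
\]
Thus this morphism is a closed embedding, by Lemma~\ref{lem:gen}.

Again by \eqref{alt}, $\det(x+Y_-)=\Pf(x+Y)^2$. Also $\det(z-X)$ is even in $z$. Hence the coefficients of $\det(z-X)$ and $\Pf(x+Y)$ define a finite morphism $\M_n\to\C^{2n}$. Every component of $\M_n$ maps onto $\C^{2n}$, and therefore meets the irreducible open set $\M_n^\circ$.
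\end{proof}

\section{The DaHCa as a Clifford algebra}\label{sec:H}

\subsection{The algebra $\HH$}
Let $\Cl_n$ be the Clifford algebra with anticommuting generators $c_i$, $c_i^2=1$, and let $K=\Cl_n\rtimes\C S_n$.

\begin{Definition}[\cite{W1}]
The DaHCa $\HH$ is generated by $K$, $\C[x_1,\dots,x_n]$ and $\C[y_1,\dots,y_n]$. Conjugation by $S_n$ permutes the $x_i$ and the $y_i$, and
\begin{gather*}
c_ix_j=(-1)^{\delta_{ij}}x_jc_i,\qquad c_iy_j=y_jc_i,\\
[y_j,x_i]=u(1+c_jc_i)s_{ij}\quad(i\ne j),\qquad [y_i,x_i]=-u\sum_{k\ne i}(1+c_kc_i)s_{ki}.
\end{gather*}
The $c_i$ are odd, and the other generators are even.
\end{Definition}

All nonzero values of $u$ give isomorphic algebras, and we take $u=1$. By \cite{W1}, multiplication identifies $\C[x]\otimes K\otimes\C[y]$ with $\HH$, and the subalgebra
\[
Z_0=\C[x_1^2,\dots,x_n^2]^{S_n}\otimes\C[y_1,\dots,y_n]^{S_n}
\]
is central. So $\HH$ is free of finite rank over $Z_0$. For the filtration by total degree in the $x_i$ and $y_i$, the algebra $\gr\HH$ is the DaHCa with $u=0$.

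Let $Z$ be the center of $\HH$ and let $e=\frac1{n!}\sum_{w\in S_n}w$. Modules are supermodules, and simple modules are counted up to isomorphism and change of parity.

\subsection{Dunkl operators and a localization}
Put $\theta_i=c_ix_i$ and $r_{ik}=(c_i-c_k)s_{ik}$. These elements anticommute with every $c_j$. For $i\neq j$ we have
\begin{gather*}
\theta_i\theta_j=-\theta_j\theta_i,\qquad \theta_i^2=-x_i^2,\qquad r_{ji}=-r_{ij},\qquad r_{ij}^2=-2,\\
[y_j,\theta_i]=r_{ij},\qquad [y_i,\theta_i]=-\sum_{k\ne i}r_{ik}.
\end{gather*}
In $\HH^\circ=\HH[\Delta^{-1}]$ we remove the reflection terms of the Dunkl operator $\theta_i$ by setting
\[
\zeta_i=\theta_i-\sum_{k\ne i}a_{ik}r_{ik},\qquad p_i=\zeta_i^2,\qquad f_j=\zeta_j+\sum_ia_{ij}c_i.
\]
For a module $N$ with a symmetric form, $\Cl(N)$ denotes the Clifford algebra with relations $w^2=(w,w)$.

\begin{Lemma}\label{lem:loc}
These formulas identify $\HH^\circ$ with $\Cl(V_\R)\rtimes S_n$. Consequently
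\[
Z[\Delta^{-1}]=\R^{S_n}=\C[\M_n^\circ],\qquad e\HH^\circ e\cong\Cl(V_\R)^{S_n}=\Cl(\V)[\Delta^{-1}].
\]
\end{Lemma}

\begin{proof}
By the relations above, the $\zeta_i$ commute with the $y_j$, anticommute with the $c_j$, and are permuted by $S_n$. For $w\in S_n$, let $\HH_w$ be the set of $g\in\HH^\circ$ such that $gy_j=y_{w(j)}g$ for all $j$. The sum of the $\HH_w$ is direct, because $\HH^\circ$ is torsion free over $\C[y]$. For $i\ne j$, the component in $\HH_1$ of the relation $\theta_i\theta_j+\theta_j\theta_i=0$ is
\[
\zeta_i\zeta_j+\zeta_j\zeta_i=-2(a_{ij}r_{ij})^2=-4a_{ij}^2=2Q_{ij}.
\]
Hence $p_i$ commutes with all the $\zeta_j$, $c_j$ and $y_j$. The Gram matrix of the $c_i$, $f_i$ is therefore
\[
\begin{pmatrix}1&A\\-A&Q-A^2\end{pmatrix},
\]
which is the matrix of $\omega(\cdot,X\cdot)$ for \eqref{lax}.

We obtain a homomorphism $\Cl(V_\R)\rtimes S_n\to\HH^\circ$. It is bijective by the PBW property, since $\zeta_i$ and $\theta_i$ have the same leading term for the degree in $x$. The form on $V_\R$ has even rank and nonzero discriminant, so the center of $\Cl(V_\R)$ is $\R$. The remaining claims follow from Lemma~\ref{lem:lax}, as $S_n$ acts freely on $\Spec\R$.
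\end{proof}

In particular $Z$ is even. We now regard both $e\HH e$ and $\Cl(\V)$ as subalgebras of $\Cl(V_\R)^{S_n}$. Let $h=(x_1+\dots+x_n)e\in e\HH e$.

\begin{Lemma}\label{lem:X}
We have $Xw=\frac12[w,h]$ for all $w\in V_\R$, and
\begin{equation}\label{powers}
X^av=\sum_ic_ix_i^a\,e,\qquad Y^bv=\sum_ic_iy_i^b\,e.
\end{equation}
The vector $v$ is cyclic for $X$ over the fraction field of $\R$, and
\begin{equation}\label{charpoly}
\det(z-X)=\det(z^2-2zA+Q)=\prod_i(z^2-x_i^2).
\end{equation}
\end{Lemma}

\begin{proof}
From $x_i=c_i\zeta_i+\sum_ka_{ik}(1-c_ic_k)s_{ik}$ we get
\[
h=\sum_ic_i\zeta_i-\sum_{i,k}a_{ik}c_ic_k.
\]
For $w,w_1,w_2\in V_\R$ we have $\frac12[w,w_1w_2]=(w,w_1)w_2-(w,w_2)w_1$. So the operator $\frac12[\,\cdot\,,h]$ has matrix $\left(\begin{smallmatrix}2A&-Q\\1&0\end{smallmatrix}\right)$ in the basis $c_i,\zeta_i$. In the basis $c_i,f_i$ this becomes the matrix $X$ of \eqref{lax}. The first equality in \eqref{charpoly} follows as well.

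The map $g\mapsto ge$ is multiplicative on the centralizer of $S_n$, and
\[
\Big[\sum_ic_ix_i^a,\ \sum_jx_j\Big]=2\sum_ic_ix_i^{a+1}.
\]
This gives the first formula in \eqref{powers}, and the second is clear.

Give $\zeta_i$ degree $1$ and $p_i$ degree $2$. The leading terms of $X^{2k}v$ and $X^{2k+1}v$ are $\sum(-p_i)^kc_i$ and $\sum(-p_i)^k\zeta_i$. These are independent for $0\le k<n$, so $v$ is cyclic. By \eqref{powers}, the polynomial $\prod_i(z^2-x_i^2)\in Z_0[z]$ kills $v$ when evaluated at $X$. It is monic of degree $2n$, so it is the characteristic polynomial of $X$.
\end{proof}

\subsection{The center and the Morita equivalence}

\begin{Theorem}\label{th:main}
Under the identifications of Lemma~\ref{lem:loc}, we have
\begin{enumerate}
\item $Z=\C[\M_n]$;
\item $e\HH e=\Cl(\V)$;
\item $\HH e\HH=\HH$, so that $\HH$ is Morita equivalent to $\Cl(\V)$.
\end{enumerate}
\end{Theorem}

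We begin with a weak form of (3).

\begin{Lemma}\label{lem:codim}
The support of $\HH/\HH e\HH$ has codimension at least $2$ in $\Spec Z_0$.
\end{Lemma}

\begin{proof}
The ideal of $\C[y]\rtimes S_n$ generated by $e$ contains a power of $\Delta$, since $S_n$ acts freely where $\Delta\ne0$. The same holds with $x_i^2$ in place of $y_i$. So $\gr(\HH/\HH e\HH)$ is killed by two coprime elements of $\gr Z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) By \eqref{charpoly} and $\Pf(x+Y)=\prod(x+y_i)$, we have $Z_0\subset\C[\M_n]$. Since $Z$ is integral over $Z_0$ and $\M_n$ is smooth and irreducible, $Z\subset\C[\M_n]$.

Conversely, Lemma~\ref{lem:X} shows that $X^aY^bv\in e\HH e$. Taking the anticommutator with $v$, we get $m_{ab}e\in e\HH e$. As $m_{ab}$ is central in $\HH^\circ$, it multiplies $\HH e\HH$ into $\HH$. Since $\HH$ is free over $Z_0$, Lemma~\ref{lem:codim} gives $m_{ab}\in\HH$. Now apply Lemma~\ref{lem:gen}.

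(2) By the preceding paragraph and Lemma~\ref{lem:gen},
\[
\Cl(\V)\subset e\HH e\subset\Cl(\V)[\Delta^{-1}].
\]
The $Z$-module $\Cl(\V)$ is projective, so it suffices to prove equality at each height one prime of $Z$ containing $\Delta$. Such a prime lies over a height one prime of $Z_0$, so it does not contain $\det X=\pm\prod x_i^2$. The localization of $\Cl(\V)$ is then an Azumaya algebra, hence a maximal order. It therefore equals the localization of $e\HH e$.

(3) The module $\HH$ is free over $Z_0$, so it is maximal Cohen--Macaulay over the regular ring $Z$. Thus $\HH$ and $\HH e$ are projective over $Z$. We claim that $\HH e$ is projective over $\Cl(\V)$. Since it is flat over $Z$, this can be checked on the fiber at each point $\pi\in\M_n$.

Complete at $\pi$ and choose parameters as in Corollary~\ref{cor:generic}. First factor out all the parameters except $q_{11},\dots,q_{\ell\ell}$. Then $\Cl(\V)$ becomes the tensor product of $\Cl_{2n-\ell}$ with a completed skew-polynomial algebra in $\ell$ anticommuting variables. This algebra has finite global dimension, so the reduction of $\HH e$ has a finite resolution by finitely generated projective modules. All the modules involved are free over $\C[[q_{11},\dots,q_{\ell\ell}]]$, so the resolution stays exact when the $q_{ii}$ are factored out. Hence the fiber of $\HH e$ has finite projective dimension over the fiber of $\Cl(\V)$. The latter is a Frobenius algebra, and the claim follows.

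The natural map $\HH\to\End_{e\HH e}(\HH e)$ is now a map of projective $Z$-modules. It is bijective outside codimension $2$ by Lemma~\ref{lem:codim}, and so it is bijective. The dual of the projective module $\HH e$ is therefore $e\HH$, and the dual basis lemma gives $1\in\HH e\HH$.
\end{proof}

\subsection{The simple modules}
Let $\mathcal G_\ell$ be the Clifford algebra of the generic symmetric $\ell\times\ell$ matrix $(q_{ij})$ over $\C[[q_{ij}\mid i\le j]]$.

\begin{Theorem}\label{th:simple}
Each point $\pi\in\M_n$ is the central character of exactly one simple $\HH$-module $L_\pi$, and these are all the simple modules. If $\pi$ has corank $\ell$, then:
\begin{enumerate}
\item $L_\pi$ is free of rank $2^{\,n-\lfloor\ell/2\rfloor}$ over $\C S_n$;
\item $L_\pi$ admits an odd automorphism if and only if $\ell$ is odd;
\item the completion of $\HH$ at $\pi$ is Morita equivalent to
\[
\Cl_{2n-\ell}\otimes\mathcal G_\ell[[z_1,\dots,z_r]],\qquad r=2n-\ell(\ell+1)/2.
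\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Every simple module has a central character, since $\HH$ is finite over $Z$. The fiber $C$ of $\Cl(\V)$ at $\pi$ is the tensor product of $\Cl_{2n-\ell}$ and an exterior algebra. It has a single simple module $S$, of dimension $2^{\,n-\lfloor\ell/2\rfloor}$, and $S$ has an odd automorphism exactly when $\ell$ is odd. Put $L_\pi=\HH e\otimes_{e\HH e}S$. Everything except (1) follows from Theorem~\ref{th:main} and Corollary~\ref{cor:generic}.

Let $\varepsilon\in\C S_n$ be an idempotent. By Lemma~\ref{lem:loc} and Galois descent, $\varepsilon\HH e$ has rank $4^n\dim(\varepsilon\C S_n)$ over $Z$. Its fiber at $\pi$ is projective over $C$. The algebra $C$ has dimension $4^n$ and has one indecomposable projective module up to parity. Hence $\dim\varepsilon L_\pi=\dim(\varepsilon\C S_n)\dim S$, which proves (1).
\end{proof}

\begin{Remark}
By \cite{W1}, $\HH\cong\Cl_n\otimes\HH^-$, and the trigonometric DaHCa is obtained from $\HH$ by inverting $y_1\cdots y_n$. So $\M_n$ also parametrizes the simple $\HH^-$-modules. The open set $\det Y\ne0$ does the same for the two trigonometric algebras.
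\end{Remark}

As a first application we find the spectrum of the spin Gaudin operators. For the symmetric group, the corresponding result is due to Mukhin, Tarasov and Varchenko \cite{MTV}.

\begin{Corollary}
Let $y_1,\dots,y_n$ be distinct complex numbers, and put
\[
\Gamma_i=\sum_{k\ne i}\frac{(c_i-c_k)s_{ik}}{y_i-y_k}\in K.
\]
The $\Gamma_i^2$ commute. Their joint eigenvalues on $K$ are exactly the tuples $(p_1,\dots,p_n)$ for which $\det(z^2-2zA+Q)=z^{2n}$.
\end{Corollary}

\begin{proof}
A point $\pi$ lies in the support of $M=\HH/\sum_i\HH x_i$ if and only if $L_\pi$ contains a nonzero vector killed by all the $x_i$. By \eqref{charpoly} this means that $X$ is nilpotent. On the other hand $M[\Delta^{-1}]=\C[y,\Delta^{-1}]\otimes K$, and $\zeta_i$ acts on its fiber at $(y_1,\dots,y_n)$ as $\Gamma_i$. The support of $M[\Delta^{-1}]$ in $\Spec\R$ is $S_n$-stable, so it is the full preimage of its support in $\M_n^\circ$.
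\end{proof}

\section{The rational solutions of the BKP hierarchy}\label{sec:BKP}

\subsection{Tau functions as central characters}
Let $t=(t_1,t_3,t_5,\dots)$, and set $\xi(t,z)=\sum_kt_kz^k$ and $[z^{-1}]=(z^{-k}/k)_k$, where $k$ runs over the odd positive integers. Following \cite{DJKM}, a nonzero formal power series $\tau(t)$ is a \emph{BKP tau function} if
\begin{equation}\label{bkp}
\Res_z\,z^{-1}e^{\xi(t-t',z)}\,\tau(t-2[z^{-1}])\,\tau(t'+2[z^{-1}])=\tau(t)\tau(t').
\end{equation}
We call $\tau$ \emph{rational of degree $n$} if it is a monic polynomial of degree $n$ in $t_1$. For $\pi=(X,Y,v)\in\M_n$, put
\[
Y_t=Y+\sum_kkt_kX^{k-1}\in\p,\qquad \tau_\pi(t)=\Pf(Y_t).
\]

\begin{Proposition}\label{prop:char}
The element $\prod_i\big(y_i+\sum_kkt_kx_i^{k-1}\big)$ is central, and it acts on $L_\pi$ by $\tau_\pi(t)$.
\end{Proposition}

\begin{proof}
We may specialize $t$ so that $g(z)=\sum kt_kz^{k-1}$ is an even polynomial with complex coefficients. For $i\ne j$ we have $[y_i,\theta_j^2]=(\theta_j-\theta_i)r_{ji}$, and hence
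\[
[y_i,g(x_j)]=\frac{g(x_j)-g(x_i)}{x_i^2-x_j^2}\,(\theta_j-\theta_i)r_{ji}.
\]
This is symmetric in $i$ and $j$. So there is an automorphism $\phi$ of $\HH$ which fixes $K$ and the $x_i$, and sends $y_i$ to $y_i+g(x_i)$.

Extend scalars to the function field of $\M_n$. By Lemma~\ref{lem:X}, the vectors $X^av$ span $\V$ and are fixed by $\phi$. So $\phi$ acts semilinearly on $\V$ and commutes with $X$. It is compatible with the symmetric form, and hence with $\omega$, because $X$ is invertible. Thus $Y'=\phi Y\phi^{-1}$ also satisfies \eqref{main}, and $Y'-Y$ commutes with $X$. By \eqref{powers}, $(Y'-Y)v=g(X)v$. Hence $Y'=Y_t$, and
\[
\phi(y_1\cdots y_n)=\phi(\Pf Y)=\Pf Y_t.\qedhere
\]
\end{proof}

\begin{Theorem}\label{th:bkp}
The map $\pi\mapsto\tau_\pi$ is a bijection from $\M_n$ onto the set of rational BKP tau functions of degree $n$.
\end{Theorem}

The proof takes up the rest of this section. To a rational tau function $\tau$ of degree $n$ we attach
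\[
P(x)=\tau(x,0,0,\dots),\qquad F(x,z)=\tau\big((x,0,0,\dots)-2[z^{-1}]\big)=\sum_{k=0}^n\varphi_k(z)x^k.
\]
Here $\varphi_k\in\C[[z^{-1}]]$, $\varphi_n=1$, and
\begin{equation}\label{firstorder}
F(x,z)=P(x)-2z^{-1}P'(x)+O(z^{-2}).
\end{equation}
The next lemma is proved in the Appendix.

\begin{Lemma}\label{lem:tau}
Each $\tau_\pi$ is a rational tau function of degree $n$, and for it
\begin{equation}\label{wave}
\frac{F(x,z)}{P(x)}=1-2\sum_{a,b\ge0}(-1)^b\,m_{ab}(\pi)\,z^{-a-1}x^{-b-1}.
\end{equation}
\end{Lemma}

\subsection{A factorization of differential operators}
Let $\partial=d/dz$ and $D=\sum_k\varphi_k(z)\partial^k$, so that $De^{xz}=F(x,z)e^{xz}$. Let $\sharp$ be the anti-involution of $\C((z^{-1}))[\partial]$ with $z^\sharp=-z$ and $\partial^\sharp=\partial$. It is the adjoint for the pairing $\Res_zf(-z)g(z)$. The following factorization is modeled on the bispectral Darboux transformations of \cite{BHY}.

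\begin{Lemma}\label{lem:D}
The operator $D$ determines $\tau$, and
\[
D^\sharp z^{-1}D=\mathcal L,\qquad\text{where }\ \mathcal L=P(\partial)\,z^{-1}P(\partial).
\]
\end{Lemma}

\begin{proof}
For the first claim we may translate $t_1$ and assume $\tau(0)\ne0$. The Taylor coefficients of $e^{-xz}F(x,-z)/P(x)$ at $x=0$ have degrees $0,1,2,\dots$ in $z$. So \eqref{bkp} with $t'=(x,0,\dots)$ is a linear system for the coefficients of $\tau(t-2[z^{-1}])/\tau(t)$ which is triangular at $t=0$. It determines this ratio, by induction on the degree in $t$. A series invariant under $t\mapsto t-2[z^{-1}]$ is constant, so the ratio determines the monic series $\tau$.

Next take $t=(x,0,\dots)$ and $t'=(x',0,\dots)$ in \eqref{bkp}, and expand in $x$ and $x'$. For all polynomials $f$ and $g$ we obtain
\[
\Res_zf(-z)\,\big((D^\sharp z^{-1}D-\mathcal L)g\big)(z)=0.
\]
So $D^\sharp z^{-1}D-\mathcal L$ preserves $\C[z]$, and its coefficients are therefore polynomials. They also lie in $z^{-1}\C[[z^{-1}]]$, so they vanish.
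\end{proof}

\subsection{Lagrangian Schubert cells}
Fix $P=\prod_b(x-b)^{n_b}$. We take kernels of differential operators in the space $\bigoplus_{b\in\C}e^{bz}\C((z^{-1}))$, and we say that $e^{bz}(z^d+\text{lower terms})$ has degree $d$. A kernel is the sum of its intersections with the summands. Its dimension is at most the order of the operator, since a solution $f$ lying in one summand splits off the right factor $\partial-f'/f$.

Direct integration shows that $\ker\mathcal L=\bigoplus_bN_b$, where $N_b\subset e^{bz}\C[z]$ has a basis with degrees
\begin{equation}\label{degrees}
0,1,\dots,n_b-1,\ n_b+1,\dots,2n_b.
\end{equation}
For a differential operator $T$, let $\langle f,g\rangle_T$ be the bidifferential expression determined by
\[
f(-z)\,(Tg)(z)-(T^\sharp f)(-z)\,g(z)=\partial\langle f,g\rangle_T.
\]
Since $\mathcal L^\sharp=-\mathcal L$, the expression $\langle f,g\rangle_{\mathcal L}$ is constant for $f,g\in\ker\mathcal L$. Replacing $z$ by $-z$ shows that this bilinear form is alternating. It is nondegenerate, because its matrix in terms of the jets of $f$ at $-1$ and of $g$ at $1$ is triangular with respect to the antidiagonal, with nonzero antidiagonal entries.

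Comparing exponentials, we see that the $N_b$ are mutually orthogonal. The operator $e^{-bz}\mathcal Le^{bz}$ is a combination of the $\partial^iz^{-1}\partial^j$ with $i,j\ge n_b$. Hence two elements of $N_b$ are orthogonal if their degrees add up to less than $2n_b$. So the degree filtration is a self-dual complete flag in the symplectic space $N_b$.

The Schubert cells of the Lagrangian Grassmannian of $N_b$ are indexed by the strict partitions $\lambda$ with parts at most $n_b$. The degrees occurring in a subspace of type $\lambda$ are obtained from $0,\dots,n_b-1$ by replacing each $n_b-\lambda_j$ with $n_b+\lambda_j$. The cell is an affine space of dimension $|\lambda|$. For $P=x^n$, this realization of the Lagrangian Grassmannian by polynomials is essentially that of Purbhoo \cite{Pur}.

Let $\Omega_P$ be the variety of subspaces $\bigoplus_bU_b$ in which each $U_b\subset N_b$ is Lagrangian of a type $\lambda$ with $|\lambda|=n_b$. It is a disjoint union of $\prod_bs(n_b)$ affine spaces of dimension $n$, where $s(m)$ is the number of strict partitions of $m$.

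\begin{Lemma}\label{lem:cell}
For $U\in\Omega_P$, let $D_U$ be the monic operator of order $n$ with kernel $U$.
\begin{enumerate}
\item The Laurent coefficients of $D_U$ are regular functions on $\Omega_P$.
\item If $\tau$ is a rational tau function with polynomial $P$, then $U=\ker D$ lies in $\Omega_P$ and $D=D_U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider any $U=\bigoplus U_b$ of dimension $n$, where $U_b\subset N_b$ has degrees $d_{b,1}<d_{b,2}<\cdots$. If $f\in U_b$ has degree $d$, then
\[
\partial-f'/f=\partial-b-dz^{-1}+O(z^{-2}).
\]
This operator lowers every degree $d'\ne d$ by one in the summand of $b$, and it preserves degrees in the other summands. In both cases leading coefficients are multiplied by fixed nonzero constants. By induction, the monic operator with kernel $U$ is a product of factors
\begin{equation}\label{factors}
\partial-b-(d_{b,i}-i+1)z^{-1}+O(z^{-2}).
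\end{equation}
On a cell of $\Omega_P$ we can start from an echelon basis, and no division by a nonconstant function on the cell occurs. This proves (1).

For (2), Lemma~\ref{lem:D} and $\dim\ker\mathcal L=2n$ force $\dim\ker D=n$, and $\ker D\subset\ker\mathcal L$. The identity
\[
\langle f,g\rangle_{\mathcal L}=\langle f,z^{-1}Dg\rangle_{D^\sharp}+\langle Df,g\rangle_{z^{-1}D}
\]
shows that $\ker D$ is isotropic. So each $U_b$ is Lagrangian, of some type $\lambda^b$. Comparing \eqref{factors} with \eqref{firstorder} gives $\sum_i(d_{b,i}-i+1)=2n_b$. The left side equals $2|\lambda^b|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bkp}]
By \eqref{wave} and Lemma~\ref{lem:gen}, the map $\pi\mapsto\tau_\pi$ is injective. By Lemmas~\ref{lem:D} and \ref{lem:cell}, the map $\tau\mapsto\ker D$ embeds the set of rational tau functions with polynomial $P$ into $\Omega_P$. It remains to show that the composite $\beta\colon\M_P\to\Omega_P$ is surjective.

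The map $\beta$ is a morphism, since it takes the kernel of a family of linear maps of constant rank on $\ker\mathcal L$. By \eqref{wave} and Lemma~\ref{lem:cell}(1), the generators $m_{ab}$ are pulled back from $\Omega_P$. So $\beta$ is a closed embedding. As $\M_P$ is cut out of $\M_n$ by $n$ equations, all its components have dimension at least $n$. Hence the image of $\beta$ is a union of cells.

Suppose first that $P=x^n$. At the $s(n)$ points of Example~\ref{ex:fixed}, weights show that $m_{ab}=0$ for $a\ne b$. So $D$ is homogeneous there, and $\ker D$ is spanned by monomials. A cell contains only one such subspace. Thus $\beta$ is surjective, and $\M_{x^n}$ has $s(n)$ connected components.

For general $P$, Lemma~\ref{lem:fact} now shows that $\M_P$ has $\prod_bs(n_b)$ connected components. This is the number of cells in $\Omega_P$.
\end{proof}

\section{The cohomology ring of $\M_n$}\label{sec:coh}

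\subsection{The even center of the spin group algebra}
We recall some standard facts from \cite{Ser,Kle}. The simple $K$-modules $D^\lambda$ are indexed by the strict partitions of $n$; let $\chi^\lambda$ be their characters. For each partition $\rho$ of $n$ into odd parts, fix a permutation $w_\rho$ of cycle type $\rho$. The $w_\rho$ form a basis of the even part of $K/[K,K]$. Their averages $z_\rho$ under conjugation by the group generated by $S_n$ and the $c_i$ form a basis of the even center $\Zn(K)$. The element $z_\rho$ acts on $D^\lambda$ by $\chi^\lambda(w_\rho)/\chi^\lambda(1)$.

Let $d(\rho)$ be $n$ minus the number of parts of $\rho$, and let $F_k$ be the span of the $z_\rho$ with $d(\rho)\le k$. The isomorphism $K\cong\Cl_n\otimes\C S_n^-$ identifies $\Zn(K)$ with $\Zn(\C S_n^-)$, and each $z_\rho$ with a multiple of a class sum. The graded ring of the filtration $F_k$ was studied by Tysse and Wang \cite{TW}.

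\begin{Theorem}\label{th:coh}
The odd cohomology of $\M_n$ vanishes, and there is an isomorphism of graded rings $H^{2*}(\M_n,\C)\cong\gr\Zn(\C S_n^-)$. In particular,
\[
1+\sum_{n\ge1}\sum_{i\ge0}\dim H^{2i}(\M_n,\C)\,s^iq^n=\prod_{k\ \mathrm{odd}}\frac1{1-s^{k-1}q^k}.
\]
\end{Theorem}

\subsection{Chern characters}
The grading $\deg y_i=1$, $\deg x_i=-1$ gives an action of $\mathbb T=\C^*$ on $\M_n$. The algebra $\HH$ is a $\mathbb T$-equivariant vector bundle on $\M_n$, on which $K$ acts by left multiplication. There is a unique linear map $\kappa_{\mathbb T}$ on $K/[K,K]$ which sends each idempotent $\varepsilon$ to the equivariant Chern character of $\varepsilon\HH$. Let $\kappa$ be its non-equivariant specialization. Equivariant Chern characters were used in a similar way for Calogero--Moser spaces by Bonnaf\'e and Shan \cite{BS}.

\begin{Lemma}\label{lem:span}
The classes $\kappa(w_\rho)$ span $H^*(\M_n,\C)$.
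\end{Lemma}

\begin{proof}
We use the periodic cyclic homology $HP$ of the underlying ungraded algebras \cite{Lo}. The composite $Z\to\HH\to\End_Z(\HH)$ induces an isomorphism on Hochschild homology, as one checks locally, where the target is a matrix algebra. So it induces an isomorphism on $HP$, and the map
\[
HP_*(\HH)\longrightarrow HP_*(\End_Z\HH)\cong HP_*(Z)\cong H^*(\M_n,\C)
\]
is surjective. Here the first isomorphism is Morita invariance.

Block's theorem \cite{Bl} says that a nonnegatively filtered algebra has the same $HP$ as its degree zero part, provided the Hochschild homology of its associated graded algebra vanishes in large degrees. It applies to $\HH$, since $\gr\HH$ is a crossed product of a polynomial algebra and a finite group. Thus $HP_*(\HH)=HP_*(K)=K/[K,K]$, and the surjection above is $\kappa$. Finally, $\kappa$ vanishes on odd elements, because the parity automorphism of $\HH$ is $Z$-linear.
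\end{proof}

\begin{Lemma}\label{lem:fixed}
The $\mathbb T$-fixed points $\pi_\lambda$ of $\M_n$ are indexed by the strict partitions of $n$. If $\hbar$ generates $H^2_{\mathbb T}(\mathrm{pt})$, then
\[
\kappa_{\mathbb T}(w_\rho)|_{\pi_\lambda}=\gamma_\rho\,\frac{\chi^\lambda(w_\rho)}{\chi^\lambda(1)}\,\hbar^{d(\rho)}+O(\hbar^{d(\rho)+1}),
\]
where $\gamma_\rho\ne0$ does not depend on $\lambda$.
\end{Lemma}

\begin{proof}
The fixed points form the finite fiber over the origin of $\Spec Z_0$. The corresponding quotient of $\HH$ is a finite-dimensional graded algebra with a triangular decomposition whose middle factor is $K$. Its baby Verma modules $M(\lambda)$ are the tensor products of the coinvariant algebra of $\C[y]$ with the $D^\lambda$. By the usual argument (see \cite{Gor}), each $M(\lambda)$ has a simple head, and these heads form a complete irredundant list of the simple modules of the quotient. Theorem~\ref{th:simple} now gives the indexing.

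Being indecomposable, $M(\lambda)$ is supported at $\pi_\lambda$. So $M(\lambda)$ and the fiber of $\HH$ at $\pi_\lambda$ have only shifts of $L_{\pi_\lambda}$ as graded composition factors. The ratio of the graded traces of $w_\rho$ and of $1$ is therefore the same on both. With $q=e^\hbar$, this gives
\[
\frac{\kappa_{\mathbb T}(w_\rho)|_{\pi_\lambda}}{\kappa_{\mathbb T}(1)|_{\pi_\lambda}}=\frac{\chi^\lambda(w_\rho)}{\chi^\lambda(1)}\cdot\frac{(1-q)^n}{\prod_i(1-q^{\rho_i})}.
\]
The denominator on the left is the rank of $\HH$ plus $O(\hbar)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coh}]
The odd cohomology vanishes by Lemma~\ref{lem:span}. Hence $H^*_{\mathbb T}(\M_n)$ is free over $\C[\hbar]$ of rank $s(n)$. Restriction to the fixed points embeds it in $\bigoplus_\lambda\C[\hbar]=\Zn(K)[\hbar]$. Write $H^{2k}_{\mathbb T}(\M_n)=\hbar^kG_k$. The $G_k$ form a ring filtration of $\Zn(K)$ whose graded ring is $H^{2*}(\M_n)$. We must show that $G_k=F_k$.

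By Lemma~\ref{lem:fixed}, the lowest nonzero component of $\kappa_{\mathbb T}(w_\rho)$ is $\gamma_\rho\hbar^{d(\rho)}z_\rho$. So $F_k\subset G_k$, and $\kappa(w_\rho)\in H^{\ge2d(\rho)}(\M_n)$. There are $s(n)$ classes $\kappa(w_\rho)$, so they form a basis by Lemma~\ref{lem:span}. It follows that
\[
\operatorname{codim}G_k=\dim H^{>2k}(\M_n)\ge\#\{\rho\mid d(\rho)>k\}=\operatorname{codim}F_k.\qedhere
\]
\end{proof}

\appendix
\section{Proofs of three lemmas}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:fact}}
With $w=Xv$, equation \eqref{main} reads
\begin{equation}\label{wv}
[X,Y]+1=wv^*-vw^*.
\end{equation}
The generalized eigenspaces $V_i$ of $Y$ are symplectic and mutually orthogonal. We decompose \eqref{wv} into blocks accordingly. For every polynomial $g$ we have
\[
v_j^*g(Y_j)v_j=0,\qquad w_j^*g(Y_j)v_j=-\tfrac12\tr g(Y_j).
\]
The second identity comes from multiplying the $j$th diagonal block by $g(Y_j)$ and taking the trace.

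For $i\ne j$, the equation $X_{ij}Y_j-Y_iX_{ij}=w_iv_j^*-v_iw_j^*$ has a unique solution. It has the form
\[
X_{ij}=\sum_k\tilde g_k(Y_i)\,(w_iv_j^*-v_iw_j^*)\,g_k(Y_j),
\]
with polynomials $\tilde g_k$, $g_k$ depending only on $P$, $i$ and $j$. Uniqueness gives $X_{ij}^*=-X_{ji}$. By the two identities above,
\[
\sum_{j\ne i}X_{ij}v_j=\psi_i(Y_i)v_i
\]
for a polynomial $\psi_i(x)=\sum_k\psi_{ik}x^k$ depending only on $P$ and $i$.

A point of $\M_P$ is therefore the same as a collection of triples $(X_{ii},Y_i,v_i)$ which solve the diagonal blocks of \eqref{wv} with $w_i=X_{ii}v_i+\psi_i(Y_i)v_i$. With $E_i=v_iv_i^*$, these equations are
\[
[X_{ii},Y_i]+1=X_{ii}E_i+E_iX_{ii}+[\psi_i(Y_i),E_i].
\]
Put $\delta_i=\sum_k\psi_{ik}\sum_{a+b=k-1}Y_i^aE_iY_i^b$. This operator is skew-adjoint, and
\[
\delta_iE_i=E_i\delta_i=0,\qquad [Y_i,\delta_i]=[\psi_i(Y_i),E_i].
\]
So the $i$th equation says exactly that $(X_{ii}+\delta_i,Y_i,v_i)$ satisfies \eqref{main}. Subtracting from each $Y_i$ its eigenvalue completes the proof.

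\subsection{Proof of Lemma~\ref{lem:lax}}
Since $A$ is skew-symmetric and $A^2-Q$ is symmetric, $X\in\spV$. Let $\mathbf 1$ be the column of ones, $J=\mathbf 1\mathbf 1^T$ and $d=A\mathbf 1$. For distinct $i,j,k$ we have $a_{ik}a_{kj}=a_{ij}(a_{ik}+a_{kj})$. Summing over $k$ gives
\[
(A^2)_{ij}=a_{ij}(d_i-d_j-2a_{ij}),\qquad (A^2-Q)_{ij}=a_{ij}(d_i-d_j)\qquad(i\ne j).
\]
Hence
\[
[X,Y]+1=\begin{pmatrix}J&d\mathbf 1^T-\mathbf 1d^T\\0&J\end{pmatrix}.
\]
In coordinates, $v=(\mathbf 1,0)$, $w=(d,\mathbf 1)$, $v^*=(0,\mathbf 1^T)$ and $w^*=(-\mathbf 1^T,d^T)$. So \eqref{wv} holds.

Now let $P$ have simple roots. In the preceding proof each $V_i$ is then a plane and $Y_i$ is a scalar, so we can take $\psi_i$ constant and $\delta_i=0$. On a plane, \eqref{main} says that $\omega(v_i,X_{ii}v_i)=1$. Its solutions are classified by $\det X_{ii}$, which is arbitrary. For \eqref{lax} we have $\det X_{ii}=p_i-(A^2)_{ii}$. Thus $(\Spec\R)/S_n\to\M_n^\circ$ is a bijective morphism of smooth varieties, and hence an isomorphism.

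\subsection{Proof of Lemma~\ref{lem:tau}}
Clearly $\tau_\pi$ is monic of degree $n$ in $t_1$. We may take $t$ and $t'$ numerical and finitely supported, with $Y_t$ and $Y_{t'}$ invertible. Residues are then integrals over a large circle. Note that $(X,Y_t,v)$ again satisfies \eqref{main}.

Put $R=(z-X)^{-1}$, so that $R^*=(z+X)^{-1}$. The shift $t\mapsto t-2[z^{-1}]$ replaces $Y_t$ by $Y_t-2zRR^*$, and \eqref{main} gives
\[
(z-X)(Y_t-2zRR^*)(z+X)=(z+X)\big(Y_t-2z(ER-R^*E)\big)(z-X).
\]
By \eqref{alt}, any vectors $u_1,u_2$ satisfy
\[
\det(Y_t+u_1u_2^*-u_2u_1^*)=(1+u_2^*Y_t^{-1}u_1)^2\det Y_t.
\]
Take $u_1=v$ and $u_2=-2zR^*v$, and put $\alpha=Y_t^{-1}v$. Since $v^*\alpha=0$, we get
\[
\frac{\tau_\pi(t-2[z^{-1}])}{\tau_\pi(t)}=1-2z\,v^*R\alpha=1-2\,v^*XR\alpha,
\]
where the sign of the square root is fixed at $z=\infty$. For $t=(x,0,\dots)$ this is \eqref{wave}. Replacing $z$ by $-z$ and putting $\alpha'=Y_{t'}^{-1}v$, we also get
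\[
\frac{\tau_\pi(t'+2[z^{-1}])}{\tau_\pi(t')}=1+2z\,\alpha'^*Rv.
\]

Let $g(z)=e^{\xi(t-t',z)}$ and $G=g(X)$. The left side of \eqref{bkp}, divided by the right side, equals
\begin{equation}\label{resid}
1+2\alpha'^*Gv-2v^*G\alpha-2\,\alpha'^*\big(\Res_z2z\,g(z)RER\big)\alpha.
\end{equation}
Multiplying \eqref{main} for $Y_{t'}$ by $R$ on both sides gives
\[
2zRER=[R,Y_{t'}]+R^2+ER+RE.
\]
Since $g'(X)=G(Y_t-Y_{t'})$, the residue in \eqref{resid} is $GY_t-Y_{t'}G+EG+GE$. We have $E\alpha=0$ and $\alpha'^*E=0$, so the last term of \eqref{resid} is $-2(\alpha'^*Gv-v^*G\alpha)$. Thus \eqref{resid} equals $1$.

\end{document}
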